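\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Identities that determine a graded simple algebra]{The degree of the identities that determine a finite-dimensional graded simple algebra}
\author{Claude}
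\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over an algebraically closed field of characteristic zero, a graded simple or graded prime algebra of dimension $n$, not necessarily associative, is determined among such algebras by its graded identities of degree $2^{O(n\log n)}$. The grading may be by any semigroup. The exponent is optimal up to the logarithm, since there are non-isomorphic simple algebras of dimension $n$ with the same identities in all degrees below $2^n$. For gradings with components of bounded dimension, degree $2^{O(n)}$ suffices in every characteristic, and this order is optimal.
\end{abstract}
\maketitle

\section*{Introduction}
Over an algebraically closed field, a finite-dimensional simple algebra can be recognized from its polynomial identities. For associative algebras few identities are needed: by the Amitsur--Levitzki theorem, one identity of degree $2k$ separates the $k\times k$ matrices from all larger matrix algebras. For arbitrary simple algebras the recognition theorem is due to Razmyslov \cite{R} and to Shestakov and Zaicev \cite{SZ}.

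Here we ask how large the degree of the identities has to be. That graded identities determine a finite-dimensional algebra over an algebraically closed field is known for:
\begin{itemize}
\item associative graded simple algebras, with restrictions on the characteristic, by Koshlukov and Zaicev \cite{KZ} and Aljadeff and Haile \cite{AH};
\item arbitrary graded simple algebras graded by an abelian group, by Bianchi and Diniz \cite{BD};
\item graded prime algebras of any signature graded by a semigroup, by Bahturin and Yasumura \cite{BY}, who reduce the question to Razmyslov's theorem.
\end{itemize}
Finite prime algebras are treated in \cite{BCDY}. These theorems assume that the identities agree in all degrees. Our result is the following.

\begin{thm}\label{main}
Let $\F$ be an algebraically closed field, $G$ a semigroup and $n\ge2$. Let $\cU$ and $\cV$ be $G$-graded prime (for example, graded simple) $\F$-algebras of dimension at most $n$.
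\begin{enumerate}
\item[(i)] Suppose that $\operatorname{char}\F=0$, or that $\operatorname{char}\F$ is large enough in terms of $n$. Then $\cU$ and $\cV$ are isomorphic as graded algebras if and only if they have the same graded identities of degree at most $n^{Cn}$. Here $C$ is an absolute constant.
\item[(ii)] In every characteristic the same holds with the bound $5n^3\,6^{q}$, where $q=\sum_g(\dim\cU_g)^2$.
\item[(iii)] For every divisor $k<n$ of $n$ there are two non-isomorphic simple $\F$-algebras of dimension $n$, graded by $\Z/(2^k-1)$ with non-zero components of dimension $n/k$, that have the same graded identities of degree at most $(2^n-1)/(2^k-1)$.
\end{enumerate}
\end{thm}

Let $D(n)$ be the least degree that always suffices in characteristic zero. Part (i) and the case $k=1$ of part (iii) give
\[
2^n\le D(n)\le 2^{Cn\log_2 n}.
\]
Both bounds appear to be new even for ungraded simple algebras. If the components have bounded dimension, then (ii) gives $2^{O(n)}$ in every characteristic. By (iii) this order is attained already with components of dimension two. We do not know whether the logarithm can be removed in general. In small positive characteristic our general bound is only $2^{O(n^2)}$.

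Razmyslov's method of alternating polynomials turns equations of the orbit of a multiplication tensor into identities. B\'ezout's theorem then gives (ii), with an exponent equal to the dimension of the group, as in Derksen's bound for invariants \cite{D}. The work in (i) is to replace this dimension, $n^2$, by roughly the rank $n$. The orbits need not be closed, so polynomial invariants do not suffice. We construct a rational invariant of small height on every family of orbits, and then cut down log canonical centers in the manner of Angehrn and Siu \cite{AS}.

Section \ref{prelim} fixes the terminology and the quoted results. Section \ref{inter} contains the reduction to orbits and the construction of invariants. Theorem \ref{main} is proved in Section \ref{final}.

\section{Preliminaries}\label{prelim}
A $G$-{\bf grading} on an algebra $\cU$ is a decomposition $\cU=\bigoplus_g\cU_g$ with $\cU_g\cU_h\subseteq\cU_{gh}$. A non-zero graded algebra is {\bf graded prime} if $IJ\ne0$ for all non-zero homogeneous ideals $I,J$. It is {\bf graded simple} if $\cU^2\neq0$ and its only homogeneous ideals are $0$ and $\cU$. A {\bf graded identity} is a non-associative polynomial in variables labelled by $G$ that vanishes whenever each variable is taken in the component given by its label. Its {\bf degree} is the usual total degree.

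Throughout, $n\ge 2$ and all implied constants are absolute. We use the following form of Hoffman's bound, which follows from \cite[Theorem 10.5]{S} and Cramer's rule.

\begin{lem}\label{hoff}
Let $\chi_i\in\Z^r$ have entries of absolute value at most $b$, where $b\ge1$. Let $a\in\Q^r$ and $\rho\in\Q_{\ge0}$ satisfy $\langle\chi_i,a\rangle\ge-\rho$ for all $i$. Then there is $a'\in\Q^r$ with $\langle\chi_i,a'\rangle\ge0$ for all $i$ and $|a-a'|_\infty\le(rb)^r\rho$.
\end{lem}

For log canonical (lc) and Kawamata log terminal (klt) pairs see \cite{K2,L}. Let $X$ be a Gorenstein klt complex variety. A {\bf $\Q$-ideal} is a formal product $\fa=\prod\fa_i^{c_i}$ of non-zero ideals with $c_i\in\Q_{\ge0}$. If each $\fa_i$ is generated by homogeneous elements of degree $m_i$, we put $\deg\fa=\sum c_im_i$. We use four standard facts.
\begin{enumerate}
\item[(S1)] If $(X,\fa)$ is lc at $x$, there are finitely many lc centers through $x$, and one of them lies in all the others \cite[Proposition 1.5]{Ka}. We count $X$ itself as a center.
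\item[(S2)] For a family of $\Q$-ideals $\fa_t$ and points $x_t$ over a smooth curve, the condition that $(X,\fa_t)$ is lc at $x_t$ is open in $t$ \cite[\S7]{K2}.
\item[(S3)] If $Z$ is smooth and projective and $B$ is an ample $\Q$-divisor whose fractional part has simple normal crossing support, then $H^i(Z,K_Z+\lceil B\rceil)=0$ for $i>0$ (Kawamata--Viehweg vanishing).
\item[(S4)] On a projective space, the multiplier ideal $\mathcal J(\fa)$ vanishes exactly where the pair is not klt, and $\mathcal J(\fa)(k)$ is globally generated for integers $k\ge\deg\fa$ \cite[\S9.4]{L}.
\end{enumerate}

\section{Intermediate results}\label{inter}
We first pass from identities to orbits. From Subsection \ref{centers} to the end of this section the ground field is $\C$.

\subsection{On identities and equations of orbits}
Fix a graded vector space with a homogeneous basis. The graded multiplications on it form a vector space, whose coordinates are the structure constants $c_{ij}^k$. Graded isomorphism classes are the orbits of the group of graded linear automorphisms.

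\begin{prop}\label{ident}
Let $\cU,\cV$ be graded algebras of dimension at most $n$ over an algebraically closed field $\F$, with $\cV$ graded prime, and let $d\ge1$. Suppose that either $\dim\cU_g<\dim\cV_g$ for some $g$, or the graded dimensions agree and a polynomial $P$ of degree at most $d$ vanishes on the orbit of $\cU$ but not on that of $\cV$. Then some graded identity of $\cU$ of degree at most $5n^3d$ fails in $\cV$.
\end{prop}
\begin{proof}
Let $I$ be a minimal non-zero homogeneous ideal of $\cV$. Choose a homogeneous basis $e_1,\dots,e_m$ of $\cV$ that contains a basis of $I$, with $e_1\in I$. Let $x_i,y_i$ be variables with the label of $e_i$. A \emph{word} is a composition of left and right multiplications by the $y_i$. On $\cV$ we always substitute $y_i=e_i$.

The multiplications and the homogeneous projections act irreducibly on $I$. By Burnside's theorem every linear map $I_g\to I_h$ is a combination of words. Words of length less than $n^2$ suffice, since the spans of the words of bounded length increase strictly until they stabilize. As $I^2\ne0$, there are such combinations $\theta_i$ for which the bilinear expression $u*u'=\theta_3(\theta_1(u)\theta_2(u'))$ satisfies $e_1*e_1=e_1$.

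The ideal $J$ generated by a non-zero $b\in\cV_g$ is spanned by the elements $\omega(b)$, with $\omega$ a word of length less than $n$, and $JI\neq0$. Consider the maps $b\mapsto\theta(\omega(b)e_i)$, where $e_i\in I$ and $\theta$ maps a component of $I$ to $\F e_1$. They have no common kernel, so they span $\Hom(\cV_g,\F e_1)$. Hence there are graded polynomials $\varepsilon_l(x_l;y)$, linear in $x_l$ and of degree at most $2n^2$, with $\varepsilon_l(b;e)=e_l^*(b)e_1$.

Let $\delta$ be the alternation of $\varepsilon_1*\dots*\varepsilon_m$ over each set of $x$-variables with a common label. All $*$-products are bracketed from the left. Then $\deg\delta\le5n^3-3n^2$ and $\delta(e;e)=e_1$. In the first case $\delta$ is the required identity.

In the second case we may assume, after translating $P$, that it is non-zero at the structure constants of the basis $e$. Let $\widehat P$ be its homogenization of degree $d$. Whenever $x_ix_j$ has the label of $x_k$, let $\delta_{ij}^k$ be $\delta$ with $x_k$ replaced by $x_ix_j$. Put $f=\widehat P(\delta,\delta_{ij}^k)$, reading each monomial as a $*$-product. Then $\deg f\le5n^3d$. If $x$ is a homogeneous basis of either algebra, with structure constants $c$, then $\delta_{ij}^k=c_{ij}^k\delta$, so $f=P(c)\,\delta*\dots*\delta$. Thus $f(e;e)\ne0$, while $f$ vanishes on $\cU$ because bases are Zariski dense.
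\end{proof}

\subsection{On log canonical centers of cones}\label{centers}
Let $R=\bigoplus_{m\ge0}R_m$ be a finitely generated domain with $R_0=\C$, such that $X=\operatorname{Spec}R$ is Gorenstein and klt. Let a connected algebraic group $\Gamma$, possibly trivial, act on $R$ preserving degrees. Fix a point $x\in X$ other than the vertex. A $\Q$-ideal $\fa$ is {\bf admissible} if $(X,\fa)$ is lc at $x$ and each $\fa_i$ is generated by a $\Gamma$-stable subspace of some $R_{m_i}$. The smallest center through $x$ is denoted by $Y(\fa)$. It is a $\Gamma$-stable cone, so it has positive dimension.

The first lemma is an equivariant form of the induction step in \cite{AS}.

\begin{lem}\label{cut}
Let $\fa$ be admissible and $Y=Y(\fa)$. In each case below there is an admissible $\fa'$ with $Y(\fa')\subsetneq Y$ and $\deg\fa'\le\deg\fa+\Delta$.
\begin{enumerate}
\item[(a)] A $\Gamma$-stable subspace $U\subseteq R_m$ vanishes at $x$ but not on $Y$. Either $\dim U=1$ and $\Delta=m$, or $X$ is smooth and $\Delta=m\dim X$.
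\item[(b)] For each $y$ in a dense open subset of $Y$ there are $j\ge1$, $m\le sj$ and a non-zero $\Gamma$-stable subspace of $\C[Y]_m$ whose elements vanish to order at least $j$ at $y$. Here $\Delta=s\dim X$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\fb$ be generated by a $\Gamma$-stable subspace of $R_m$ that vanishes at $x$ but not on $Y$. Let $c$ be maximal such that $\fa'=\fa\fb^c$ is lc at $x$. Then $Y$ is still a center, and some center through $x$ lies in the zero set of $\fb$. So $Y(\fa')\subsetneq Y$ by (S1). In (a) we have $c\le1$ or $c\le\dim X$, respectively.

In (b), since $\C$ is uncountable, one pair $(j,m)$ works on a dense subset of $Y$. The largest $\Gamma$-stable subspace $U_y\subseteq\C[Y]_m$ vanishing to order $j$ at $y$ is defined by linear equations depending algebraically on $y$. So the $U_y$ form a non-zero vector bundle on a dense open set. Choose a smooth curve $t\mapsto y_t\in Y$ through $y_0=x$ and a general point. The subspaces $U_{y_t}$ have a non-zero $\Gamma$-stable limit at $t=0$. Their preimages in $R_m$ generate a family of ideals $\fb_t$, none of which vanishes on $Y$.

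Put $k=\dim Y$. We claim that $(X,\fa\fb_t^c)$ is not lc at $y_t$ for general $t$ and $c>k/j$. If $Y=X$, blow up $y_t$. Otherwise take a log resolution of $\fa$ and a divisor $E$ of log discrepancy zero with center $Y$. At a general point of $E$ over $y_t$ there are local coordinates $z_0,z_1,\dots$ such that $E=\{z_0=0\}$ and $z_1,\dots,z_k$ come from local parameters of $Y$. There $\fb_t$ pulls back into $(z_0)+(z_1,\dots,z_k)^j$. The monomial valuation with weights $(j,1,\dots,1)$ on $z_0,\dots,z_k$ has log discrepancy at most $k-cj<0$. This proves the claim.

By (S2) the claim holds at $t=0$ too. So the first paragraph applies to $\fb_0$ with $c\le k/j$.
\end{proof}

The next lemma adapts the non-vanishing argument of Koll\'ar \cite{K1} to quasi-polynomials.

\begin{lem}\label{nonv}
Suppose that $R_1\ne0$, and that every root of unity fixing a point of $X$ other than the vertex has order at most $e$. Let $\fa$ be admissible with $Y=Y(\fa)\ne X$. Then some homogeneous element of positive degree at most $\deg\fa+2+2e^2\dim X$ does not vanish on $Y$.
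\end{lem}
\begin{proof}
Put $\delta=\deg\fa$ and $\overline X=\operatorname{Proj}R[t]$, with $\deg t=1$. The prime divisor $H=\overline X\setminus X$ is ample and $\Q$-Cartier. Since $R_1\ne0$, the pole order along $H$ of an element of $R$ is its degree. Klt singularities are rational, so the canonical module of $R$ is generated by a form $\omega$ of positive degree \cite{F}. In particular $\omega$ has a pole along $H$.

Averaging general members of the $\fa_i$ gives an effective divisor $\Theta\sim_\Q\delta H$, lc at $x$ and with the same centers through $x$. Let $\Theta_1\sim_\Q H$ be effective and contain $Y$, but no other center through $x$. Take a log resolution $\pi:\widetilde X\to\overline X$ carrying a divisor of log discrepancy zero with center $Y$. Put $D=\pi^*H$ and $K=\operatorname{div}_{\widetilde X}\omega$. We may assume that $D-B$ is ample for an effective $\Q$-divisor $B$ with general coefficients, and that all these divisors together have simple normal crossings.

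We break ties in the usual way. For small $\eta,\eta'>0$ put
\[
A=(1-\epsilon)\pi^*\Theta+\eta(\pi^*\Theta_1+\eta'B).
\]
Here $\epsilon$ is the least value for which $K-A$ has coefficient at least $-1$ along every prime divisor meeting $\pi^{-1}(x)$. Equality then holds for exactly one such divisor $E$, and $\pi(E)=\overline Y$. Moreover $mD-A$ is ample for $m\ge m_0=\lceil\delta\rceil+1$.

Let $L_m=K+\lceil mD-A\rceil+E$. Its coefficient along $E$ is zero, and its sections are elements of $R$ of degree at most $m$. Let $p(m)$ be the dimension of their image in $\C[Y]$. Applying (S3) on $\widetilde X$ and on $E$ gives
\[
p(m)=h^0(E,L_m|_E)=\chi(E,L_m|_E)\qquad(m\ge m_0).
\]
So in this whole range $p$ is a quasi-polynomial of degree less than $\dim X$. It is non-decreasing. It is unbounded, because the union of the spaces $H^0(L_m)$ is an ideal of $R$ that does not vanish at $x$.

The sum $\bigoplus_{m\ge m_0}H^0(L_m)$ is an ideal of the Rees ring $\bigoplus_mR_{\le m}\cong R[t]$. Thus $p$ is the Hilbert function of a finitely generated graded $R[t]$-module. Let $\zeta$ be a root of unity of order $r>e$. The homogeneous elements of $R[t]$ of degree not divisible by $r$ have the vertex as their only common zero. Hence $R[t]$ is finite over a subalgebra generated by finitely many of them, and the Hilbert series has no pole at $\zeta$.

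At most $e^2$ roots of unity therefore occur in $p$. So the differences $p(m+1)-p(m)$ satisfy, from $m_0$ on, a linear recurrence of order $T=e^2\dim X$. They are not eventually zero, so no $T$ consecutive ones vanish, and $p(m_0+2T)\ge2$. Some element of degree at most $m_0+2T$ is then non-constant on $Y$. One of its homogeneous components is the required element.
\end{proof}

\subsection{On the null cone}

\begin{prop}\label{null}
Let a connected semisimple group $L$ of rank at most $n$ act linearly on $M$, where $\dim M\le n^3$. At each point outside the null cone, some homogeneous invariant of positive degree at most $n^{O(n)}$ is non-zero.
\end{prop}
\begin{proof}
Add a trivial one-dimensional summand to $M$ and put $N=n^3+1$. By $\mathfrak{sl}_2$-theory, the weights of $M$ have coordinates of absolute value at most $N$ in the basis of fundamental weights. The ring $R=\C[M]^L$ is factorial and has rational singularities \cite{Bo}, so $X=\operatorname{Spec}R$ is Gorenstein and klt. Let $x$ be the image of the given point, and take $\Gamma$ trivial. Lemma \ref{cut}(a), applied to the new coordinate, gives an admissible $\fa$ of degree at most $1$ with $Y=Y(\fa)\ne X$.

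\emph{Step 1: if $\dim Y>n$, then Lemma \ref{cut}(b) applies with $s=n^{O(n)}$.} Let $\widehat Y\subseteq M$ be a minimal closed $L$-stable cone mapping onto $Y$. It is irreducible, and closed orbits are dense in it by minimality. Hence its general orbits are closed. Let $\hat y\in\widehat Y$ be general, with image $y$. The map $\widehat Y\to Y$ is smooth at $\hat y$. If $d$ is the dimension of the projective orbit $L[\hat y]$, then $d\le\dim L\le4n^2$ and $\dim\mathbb P(\widehat Y)\ge d+n$.

Restrict the orbit map to a general $d$-dimensional affine section of the big Bruhat cell. This gives a dominant parametrization of $L[\hat y]$ by polynomials of degree $b=n^{O(1)}$ in $d$ variables. So the restrictions of the forms of degree $m$ to $L\hat y$ span a space of dimension at most $b^d\binom{m+d}{d}$. On $\widehat Y$ they span a space of dimension at least
\[
\binom{m+d+n}{d+n}\ge\Big(\frac m{d+n}\Big)^n\binom{m+d}{d}.
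\]
Hence, for some $m=n^{O(n)}$, the space $U$ of forms of degree $m$ vanishing on $L\hat y$ does not vanish on $\widehat Y$. Let $\beta:M\to U^*$ be evaluation, and choose $z\in\widehat Y$ with closed orbit and $\beta(z)\ne0$.

We claim that $z^{\otimes l}\otimes\beta(z)$ is semistable for $l=m(nN)^{n+1}$. Let $a$ be a cocharacter of a maximal torus, and let $-\rho\le0$ be the least $a$-weight of $z$. Lemma \ref{hoff} gives $a'$ within $(nN)^n\rho$ of $a$ along which $z$ has a limit. This limit lies in $Lz$, so $\beta(z)$ has a non-zero limit, and thus a weight orthogonal to $a'$. That weight takes a value at most $nmN(nN)^n\rho=l\rho$ on $a$. So the least $a$-weight of $z^{\otimes l}\otimes\beta(z)$ is at most zero, and the Hilbert--Mumford criterion proves the claim.

Take a homogeneous invariant of some degree $j\ge1$ that is non-zero on this tensor, and compose it with $z'\mapsto z'^{\otimes l}\otimes\beta(z')$. We obtain an element of $R_{j(l+m)}$ that is non-zero on $Y$. It vanishes to order at least $j$ at $\hat y$, and by smoothness its restriction to $Y$ does so at $y$. This completes Step 1.

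\emph{Step 2.} After at most $N$ applications of Step 1 we have $\dim Y\le n$ and $\deg\fa\le n^{O(n)}$. Suppose that a root of unity $\zeta$ fixes a point of $X$ other than the vertex. Then $gz=\zeta z$ for a semistable $z$ and an element $g$ of a maximal torus. The convex hull of the weights $\chi_i$ of $z$ contains zero. Carath\'eodory's theorem and Cramer's rule give a relation $\sum k_i\chi_i=0$ with integers $k_i\ge0$ and $0<\sum k_i\le n^{O(n)}$. Since $\chi_i(g)=\zeta$, we get $\zeta^{\sum k_i}=1$.

Lemma \ref{nonv} now gives a homogeneous invariant of positive degree at most $\deg\fa+n^{O(n)}$ that is non-zero on $Y$. If it is non-zero at $x$, we are done. Otherwise Lemma \ref{cut}(a) lowers $\dim Y$ and replaces $\deg\fa$ by at most $2\deg\fa+n^{O(n)}$. This can happen at most $n$ times.
\end{proof}

\begin{cor}\label{finite}
Let $\Gamma\subseteq\GL_n$ be a subgroup defined by equations of degree $n^{O(1)}$ in the entries of $g$ and $g^{-1}$. Let $\Gamma$ act linearly on $M$, where $\dim M\le n^3$, and suppose that $\Gamma^\circ$ acts through a semisimple group. Then $\C[M]^\Gamma$ is finite over the subalgebra generated by its elements of degree at most $n^{O(n)}$.
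\end{cor}
\begin{proof}
Some finite subgroup of $\Gamma$ meets every component \cite[Lemme 5.11]{BS}. By Jordan's theorem, with Collins's bound $(n+1)!$ for $n\ge71$ \cite{C}, the group $\Gamma/\Gamma^\circ$ has an abelian normal subgroup $A$ of index $n^{O(n)}$.

Each element of $A$ has a representative in a maximal torus $T$ of $\GL_n$. By linear independence of characters, $\Gamma\cap T$ is the common kernel of characters with entries $n^{O(1)}$. Its number of components is bounded by a minor of their matrix. So $A$ has exponent $n^{O(n)}$.

Let $z$ lie outside the null cone. Proposition \ref{null} gives a homogeneous $\Gamma^\circ$-invariant that is non-zero at $z$, and we may take it to be an eigenvector of $A$. Raise it to the exponent of $A$. One of the elementary symmetric functions of the conjugates of this power is a $\Gamma$-invariant of degree $n^{O(n)}$ that is non-zero at $z$. So the invariants of such degrees define the null cone, and Hilbert's finiteness criterion applies.
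\end{proof}

\subsection{A technical result on Puiseux points of an orbit}
Let $U$ be a $\GL_n$-module whose matrix coefficients have degree $n^{O(1)}$ in the entries of $g$ and $g^{-1}$. Let $x_0\in\mathbb P(U)$ have an orbit of dimension $d$. For $u\in U$ let $w(u)$ be the $(d+1)$-st exterior power of the map
\[
\C\oplus\mathfrak{gl}_n\to U,\qquad(c,\xi)\mapsto cu+\xi u.
\]
The map $w$ is equivariant and homogeneous of degree $d+1$. On the closure of the orbit it vanishes exactly at the boundary.

Let $\K$ be the field of Puiseux series in $t$ over an algebraically closed field $\kappa\supseteq\C$, with valuation $v$ and valuation ring $\cO$. The valuation of a vector or matrix is the least valuation of an entry. Put
\[
\rho([u])=v(w(u))-(d+1)v(u)\ge0,\qquad |g|=\max\{-v(g),-v(g^{-1})\}.
\]
The proof below is a quantitative use of the formal reduction of connections; compare \cite{BV}.

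\begin{lem}\label{loj}
Every $x\in\GL_n(\K)x_0$ can be written as $gx_0$ with $|g|\le n^{O(n)}\rho(x)$.
\end{lem}
\begin{proof}
Put $\rho=\rho(x)$. If $\rho=0$, the reduction of $x$ lies in the orbit. The orbit map is smooth, so Hensel's lemma gives $g\in\GL_n(\cO)$.

Let $\rho>0$ and $\partial=t\,d/dt$. Write $x=[u]$ with $v(u)=0$. Since $x$ lies in a constant orbit, $\partial u=cu+\xi u$ for some $c$ and $\xi$. By Cramer's rule we may take $v(\xi)\ge-\rho$. Replacing $u$ by $gu$ replaces $\xi$ by $g\xi g^{-1}+(\partial g)g^{-1}$. We make four such changes.

First, a differential module over $\K$ has a complete flag of submodules \cite[Chapter 3]{PS}. The group $\GL_n(\cO)$ is transitive on flags, so one of its elements makes $\xi$ upper triangular, still with $v(\xi)\ge-\rho$. Second, the matrix $\operatorname{diag}(t^{-2i\rho})$ gives all entries above the diagonal positive valuation.

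Third, fix a $\Q$-linear complement $\Theta$ of $\Q$ in $\bigoplus_{r\le0}\kappa t^r$. A diagonal element of $\GL_n(\cO)$ removes the terms of positive order from the diagonal. So $\xi_{ii}=a_i+\theta_i$ with $a_i\in\Q$ and $\theta_i\in\Theta$.

Fourth, consider the operator $\partial-\xi_{ii}+\xi_{jj}$ on the series of positive valuation. It is surjective, except that it misses the monomial $t^{a_i-a_j}$ when $\theta_i=\theta_j$ and $a_i>a_j$. By induction on $j-i$, a unitriangular element of $\GL_n(\cO)$ therefore gives $\xi_{ij}=N_{ij}t^{a_i-a_j}$ for $i<j$. Here $N$ is a strictly upper triangular matrix over $\kappa$ that commutes with $\theta=\operatorname{diag}(\theta_i)$.

The product $g_1$ of these changes satisfies $|g_1|\le2n\rho$. Put $t^a=\operatorname{diag}(t^{a_i})$ and $u_1=t^{-a}g_1u$. Then $\partial u_1=(c+\theta+N)u_1$. Choose a $\kappa$-basis of $U$ in which $\theta$ is diagonal and $N$ is strictly upper triangular. Rescale $u_1$ so that its last non-zero coordinate is $1$. Then $-c$ is an eigenvalue of $\theta$, so all eigenvalues of $c+\theta$ lie in $\Theta$. No non-zero element of $\Theta$ has the form $\partial f/f$, so $u_1\in\ker(c+\theta)$. The remaining equation $\partial u_1=Nu_1$ forces $u_1$ to be constant.

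Thus $g_1x=t^ax_1$ for a $\kappa$-point $x_1=[u_1]$ of the orbit, and $\rho(t^ax_1)\le n^{O(1)}\rho$. Let $\chi_0$ and $\omega_0$ be weights of $u_1$ and $w(u_1)$ with the least values on $a$. Then $\rho(t^ax_1)=\langle\omega_0-(d+1)\chi_0,a\rangle$. Apply Lemma \ref{hoff} to the inequalities
\[
\langle(d+1)\chi_0-\omega_0,a'\rangle\ge0,\qquad\langle\chi-\chi_0,a'\rangle\ge0\quad(\chi\text{ a weight of }u_1).
\]
We obtain $a'$ with $|a-a'|_\infty\le n^{O(n)}\rho$ and $\rho(t^{a'}x_1)=0$. By the first case $t^{a'}x_1=g_2x_0$ with $|g_2|=0$. Take $g=g_1^{-1}t^{a-a'}g_2$.
\end{proof}

\subsection{On rational invariants}
Put $V=\C^n$ and $W=\Hom(V\otimes V,V)\oplus\End V$. Let $Y\subseteq W$ be a closed irreducible $\GL_n$-stable subvariety. Let $K$ be the function field of an irreducible, equivariant, generically finite cover of $Y$, and let $y\in W(K)$ be the generic point. A subspace over $K$ of a tensor space is a rational map from the cover to a Grassmannian. We call the subspace {\bf equivariant} if this map is.

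We consider functions of a discrete rank one valuation $v$ of $K$ that is trivial on $\C$. Write $\varphi\preceq\varphi'$ if there are $a\in K^\times$ and $m\ge1$ such that
\[
\varphi(v)\le\varphi'(v)+v(a)/m\quad\text{for all }v.
\]
For a vector $u$ put $\ell_u(v)=-v(u)$. On subquotients and their tensor and exterior powers we use the lattices induced by the standard one. Put $h=\ell_{(1,y)}$. For a subquotient $A$ put $d_A=\ell_u$, where $u$ generates its top exterior power. Up to adding a function $v\mapsto v(a)$, this is independent of $u$ and additive in exact sequences. For a subspace $A$ we have $d_A\succeq0$. We say that $A$ has {\bf height at most $s$} if $d_A\preceq sh$. Heights of flags refer to all their members, and the height of $f\in K$ is that of the line $K(1,f)$. We always take $s\ge1$.

A subspace is spanned by vectors whose entries are, up to sign, among its Pl\"ucker coordinates. Taking minors gives the following rule.
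\begin{enumerate}
\item[(H)] In spaces of dimension $n^{O(1)}$, forming sums or intersections of $n^{O(1)}$ subspaces, tensor products, annihilators, or images and preimages under constant linear maps multiplies a bound for the heights by at most $n^{O(1)}$.
\end{enumerate}

For a flag $F_\bullet$ in $V\otimes K$, the quotients $V_a=F_a/F_{a-1}$ are called its {\bf blocks}.

\begin{lem}\label{kempf}
Let $F_\bullet$ be an equivariant flag of height at most $s$. Let $M$ be one of the spaces $\Hom(V_a\otimes V_b,V_c)$ or $\Hom(V_a,V_c)$. Suppose that $u\in\Lambda^i(\bigoplus_a\End V_a)\otimes\Lambda^kM$ spans an equivariant line, satisfies $\ell_u\preceq sh$, and is unstable for $\prod_a\SL(V_a)$. Then $F_\bullet$ has an equivariant refinement with $p\ge1$ new members and height at most $n^{O(p)}s$.
\end{lem}
\begin{proof}
Project weights to the subspace of $\Q^n$ of vectors with sum zero on each block. Choose an adapted basis so that the shortest vector $\lambda$ in the convex hull of the weights of $u$ is as long as possible. Then $\lambda\ne0$. Filter each block by decreasing values of $\lambda$. By Kempf's theorem \cite{Ke}, the resulting refinement $F'_\bullet$ is independent of the choices and defined over $K$. In particular it is equivariant.

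Let $P'$ be its stabilizer. The sum of the weight spaces with $\langle\chi,\lambda\rangle\ge|\lambda|^2$ is $P'$-stable and contains $u$. By Ramanan and Ramanathan \cite[Proposition 1.12]{RR}, it carries a homogeneous polynomial $\Phi$ of some degree $m\ge1$, with complex coefficients and $\Phi(u)\neq0$, that is semi-invariant of weight $m\lambda$ for the corresponding parabolic subgroup of $\prod\SL(V_a)$. The center of $\prod\GL(V_a)$ acts by a single character. So $\Phi$ is semi-invariant for $P'$, of weight $m\lambda'$, where $\lambda'-\lambda$ is constant on each old block and $|\lambda'|_\infty\le n^{O(1)}$.

For each $v$, evaluate $\Phi$ on the coordinates of $u$ in a lattice basis adapted to $F'_\bullet$. The value has valuation at least $mv(u)$. By semi-invariance this says that
\[
\sum_i(\lambda_i'-\lambda'_{i+1})\,d_{F'_i}\preceq\ell_u,
\]
where $\lambda'_i$ is the value of $\lambda'$ on the $i$-th new block, and the sum runs over the proper non-zero members. The new members have positive coefficients. Since all $d_{F'_i}\succeq0$, each new member satisfies $(\lambda_i-\lambda_{i+1})d_{F'_i}\preceq n^{O(1)}sh$.

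It remains to bound the gaps. The vector $\alpha=\lambda/|\lambda|^2$ is the shortest one with $\langle\chi,\alpha\rangle\ge1$ for all weights $\chi$ of $u$. It lies in the $p$-dimensional space of vectors that are constant on the new blocks and have sum zero on the old ones. That space has an integer basis with entries at most $n$ in absolute value. In this basis the Lagrange conditions for $\alpha$ form a non-singular integer system of size at most $2p$, with entries $n^{O(1)}$. So the entries of $\alpha$ have numerators and a common denominator at most $n^{O(p)}$. Hence the non-zero gaps of $\lambda=\alpha/|\alpha|^2$ are at least $n^{-O(p)}$.
\end{proof}

\begin{prop}\label{gap}
If $Y$ has no dense orbit, then $\C(Y)$ contains a non-constant invariant of height at most $n^{O(n)}$.
\end{prop}
\begin{proof}
Start with $K=\C(Y)$ and the trivial flag. Given an equivariant flag of height at most $s$, we shall either refine it or find an invariant.

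Split the flag, and order the summands $\Hom(V_a\otimes V_b,V_c)$ and $\Hom(V_a,V_c)$ of $W$ by decreasing values of $c-a-b$ and $c-a$, with ties broken in a fixed way. Removing them one at a time gives a filtration $W=W_0\supset W_1\supset\dots\supset0$. It is preserved by the stabilizer $P$ of the flag, so it does not depend on the splitting. On each quotient the unipotent radical of $P$ acts trivially, and the center of $\prod\GL(V_a)$ acts by scalars.

Consider the equivariant rational maps $\psi_j=(F_\bullet,\,K(1,y)+W_j)$ to products of Grassmannians. The general values of $\psi_0$ lie in one orbit. Those of the last map do not, since it determines $y$. Choose $j$ such that the general values of $\psi_j$ lie in one orbit and those of $\psi_{j+1}$ do not. Put $M=W_j/W_{j+1}$. The stabilizer of $\psi_j$ has Lie algebra
\[
\fs=\{\xi\in\operatorname{Lie}P:\xi y\in W_j\}.
\]
Its solvable radical is the orthogonal of $[\fs,\fs]$ in $\fs$ for the trace form. By (H), all these subspaces have height $n^{O(1)}s$.

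\emph{Case 1: the radical does not act by scalars on some block $V_a$.} By Lie's theorem it has at least one common eigenspace in $V_a$. There are at most $n$ of them, and they are proper. Since $\GL_n$ is connected, one of them is defined and equivariant on a further cover of degree at most $n$. Its preimage in $F_a$ refines the flag.

To bound the height, span the radical by matrices $\xi_i$ whose entries are Pl\"ucker coordinates up to sign. The new subspace is $\{b\in F_a:(\xi_i-\theta_i)b\in F_{a-1}\text{ for all }i\}$, where $\theta_i$ is an eigenvalue of $\xi_i$. As $v(\theta_i)\ge v(\xi_i)$, taking minors shows that its height is $n^{O(1)}s$.

\smallskip
Assume from now on that the radical acts by scalars on every block. We first work at a general closed point $y_0$. Let $S$ be the stabilizer of $\psi_j(y_0)$, and $\overline S$ its image in $\prod\GL(V_a)$. Then $\overline S^\circ=LT$, where $L$ is connected semisimple and $T$ is a torus of block scalars.

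The unipotent kernel of $S\to\overline S$ acts on the affine space $(y_0+W_j)/W_{j+1}$ by translations. These form an $S$-stable subspace $M_1\subseteq M$. On the quotient by $M_1$ the reductive group $\overline S$ has a fixed point. Taking it as origin, we obtain an $S$-equivariant affine map
\[
z:y_0+W_j\longrightarrow M'=M/M_1.
\]
Let $\fl=\operatorname{Lie}L$. Let $\mathfrak h\subseteq\fl$ be the stabilizer of $z(y_0)$, and let $\mathcal T\subseteq M$ be the preimage of $\fl\,z(y_0)$.

These two spaces can be defined directly over $K$. Let $\fs_1$ consist of the elements of $\fs$ that are traceless on each block. Then $\mathcal T$ is the image of $\fs_1y$ in $M$, and $\mathfrak h$ is the image of $\{\xi\in\fs_1:\xi y\in W_{j+1}\}$ in $\bigoplus\End V_a$. Let $u$ be the tensor product of their Pl\"ucker vectors. It spans an equivariant line. Since $d_{A/B}\preceq d_A$ for subspaces $B\subseteq A$, rule (H) gives $\ell_u\preceq n^{O(1)}sh$.

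\emph{Case 2: $u$ is unstable for $\prod\SL(V_a)$.} Lemma \ref{kempf} adds $p\ge1$ members to the flag and multiplies $s$ by $n^{O(p)}$.

\emph{Case 3: $u$ is semistable.} Let $r=\dim Lz(y_0)$. The vector $u(y_0)$ lies in an $L$-submodule isomorphic to $\Hom(\Lambda^r\fl,\Lambda^rM')$. Up to a scalar it is the $r$-th exterior power of $\xi\mapsto\xi z(y_0)$. This covariant vanishes at every boundary point of $Lz(y_0)$, so such a point would make $u(y_0)$ unstable. Hence $Lz(y_0)$ is closed.

Let $Z\subseteq M'$ be the closure of the set of points $z(g^{-1}y')$, where $(y',g)$ runs over an irreducible component of the $S$-torsor $\{\psi_j(y')=g\psi_j(y_0)\}$. Then $Z$ is irreducible and $S^\circ$-stable. Its general $L$-orbits are closed, by the argument just given. It has no dense $S^\circ$-orbit, because the $S$-orbit of $z(g^{-1}y')$ determines the orbit of $\psi_{j+1}(y')$.

We claim that there are an integer $0\le k\le n^{O(n)}$ and polynomials $\Phi_1,\Phi_2$ on $M'$ of degree $n^{O(n)}$, both $S$-semi-invariant with character $(\det_M)^k$, whose ratio is non-constant on $Z$. If $T$ acts trivially on $M$, the image of $Z$ in $M'\git L$ has positive dimension. Corollary \ref{finite} for $S$ then gives $\Phi_1$, and we take $\Phi_2=1$ and $k=0$.

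Otherwise $Z$ is a cone whose image in $M'\git L$ has dimension at least two. Apply Corollary \ref{finite} to $\Gamma=\ker(\det_M|_S)$. It gives homogeneous $\Gamma$-invariants $\Psi_1,\Psi_2$ of degrees $m_1,m_2\le n^{O(n)}$ that are algebraically independent on $Z$. The image of $\Gamma$ and $T$ generate $\overline S$. So we may take $\Phi_1=\Psi_1^{m_2\dim M}$, $\Phi_2=\Psi_2^{m_1\dim M}$ and $k=m_1m_2$. This proves the claim.

Let $\varepsilon$ generate the top exterior power of $M(y_0)$. For any $g$ over an extension of $K$ with $\psi_j=g\psi_j(y_0)$, put
\[
\beta_i=\Phi_i(z(g^{-1}y))\,(g\varepsilon)^{\otimes k}\in(\Lambda^{\rm top}M)^{\otimes k}.
\]
These vectors do not depend on $g$, so they are defined over $K$. Their ratio $f=\beta_1/\beta_2$ is a non-constant invariant.

For each $v$, embed $K$ in a Puiseux field and choose $g$ by Lemma \ref{loj}, applied to the Pl\"ucker embedding of $\psi_j$. This gives
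\[
\ell_{(1,f)}+\ell_{\beta_2}=\max(\ell_{\beta_1},\ell_{\beta_2})\le n^{O(n)}\big(\rho(\psi_j)+h\big).
\]
Bounding the valuation of $w$ by that of one non-zero coordinate shows that $\rho(\psi_j)\preceq n^{O(1)}sh$. Also $-\ell_{\beta_2}\preceq-kd_M\preceq kd_{W_{j+1}}$. Hence $f$ has height $n^{O(n)}s$.

\smallskip
A flag has fewer than $n$ proper non-zero members. So we reach Case 3 with $s\le n^{O(n)}$ and $[K:\C(Y)]\le n^n$. The coefficients of the characteristic polynomial of $f$ over $\C(Y)$ are invariant, and they are not all constant. Summing the height inequality over the conjugates of $f$ shows that they have height at most $n^n\cdot n^{O(n)}$.
\end{proof}

\begin{cor}\label{orbits}
For any two distinct $\GL_n$-orbits in $W$, some polynomial of degree at most $n^{O(n)}$ vanishes identically on exactly one of them.
\end{cor}
\begin{proof}
Choose representatives $\mu,\nu$ with $\nu\notin\overline{\GL_n\mu}$. We use Subsection \ref{centers} with $X=\C\oplus W$, $\Gamma=\GL_n$ and $x=(1,\mu)$. Let $\fa$ be admissible, and let $Y\subseteq W$ be the section of $Y(\fa)$ where the first coordinate $x_0$ equals $1$. Suppose that $Y\ne\overline{\GL_n\mu}$.

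If $Y$ has a dense orbit, then the minors of size $\dim Y$ of the map $\xi\mapsto\xi y$ vanish at $\mu$ but not on $Y$. So Lemma \ref{cut}(a) applies with $m\le n^2$.

Otherwise take $f$ from Proposition \ref{gap}, of height at most an integer $s=n^{O(n)}$. By the definition of height there are arbitrarily large $j$, and $a\in\C(Y)^\times$, with $-v(af^i)\le sj\,h(v)$ for all $v$ and $0\le i\le j$. So the functions $x_0^{sj}af^i$ are homogeneous of degree $sj$ and integral over $\C[Y(\fa)]$. Fix a non-zero homogeneous element $c$ of the conductor of this ring. For a general point $y'$, the function
\[
c\,x_0^{sj}a\,(f-f(y'))^j
\]
lies in $\C[Y(\fa)]$. Since $f$ is invariant, all its translates vanish to order at least $j$ at $y'$. For $j\ge\deg c$, Lemma \ref{cut}(b) therefore applies with $s+1$.

Starting from the trivial ideal, after at most $\dim X$ steps we have $Y=\overline{\GL_n\mu}$ and $\deg\fa\le n^{O(n)}$. Put $x'=(1,\nu)$, so that $x'\notin Y(\fa)$. If $(X,\fa)$ is not lc at $x'$, then for small $\epsilon>0$ the $\Q$-ideal $\fa^{1-\epsilon}$ is klt at $x$ and not at $x'$. If it is lc at $x'$, let $\fb$ be generated by all forms of a large degree that vanish on $Y(\fa)$. For $0<\epsilon\ll\eta\ll1$ the $\Q$-ideal $\fa^{1-\epsilon}\fb^\eta$ is klt at $x'$ and not at $x$.

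In both cases we have a $\GL_n$-stable $\Q$-ideal of degree at most $\deg\fa+1$ that is klt at exactly one of the two points. Its multiplier ideal on $\mathbb P(X)$ gives the polynomial, by (S4).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}
Isomorphic graded algebras have the same graded identities. For (i) and (ii), suppose that $\cU\not\cong\cV$. By Proposition \ref{ident} we may assume that they are given by multiplications $\mu,\nu$ on one graded space $V=\bigoplus V_g$, and it suffices to separate their orbits by a polynomial of small degree.

(i) For fixed $n$ and a fixed degree bound, Corollary \ref{orbits} is a first-order statement about the field. So it holds over every algebraically closed field of characteristic zero or of sufficiently large characteristic. Let $\tau\in\End V$ act on the components $V_g$ by distinct scalars. The points $(\mu,\tau)$ and $(\nu,\tau)$ lie in different $\GL(V)$-orbits. After exchanging them if necessary, some polynomial $P$ of degree $n^{O(n)}$ vanishes on the orbit of the first and not at the second. Apply Proposition \ref{ident} to $P(\,\cdot\,,\tau)$.

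(ii) We may assume that $\nu$ is not in the closure of the orbit of $\mu$ under $\prod\GL(V_g)$. This group has dimension $q$ and is defined by the $q$ quadratic equations $gg'=1$. The orbit map is cubic in $(g,g')$. By B\'ezout's inequality the orbit closure has degree at most $6^q$. An affine variety is the zero set of polynomials whose degrees do not exceed its own \cite[Proposition 3]{H}. Proposition \ref{ident} gives the bound $5n^36^q$.

(iii) We use a doubling chain, a familiar source of exponential degrees for torus actions; compare \cite{DM}. Let $\cU_\lambda$ have basis $e_i$, $i\in\Z/n$, with
\[
e_i^2=e_{i+1},\qquad e_0e_k=\lambda e_1,
\]
and all other products of basis elements zero. Giving $e_i$ the label $2^i\in\Z/(2^k-1)$ defines a grading whose non-zero components have dimension $n/k$. For $a=\sum a_ie_i$ and $i\ne k$ we have $ae_i=a_ie_{i+1}$. So a non-zero ideal contains a basis element, and hence all of them. Thus $\cU_\lambda$ is simple.

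Put $r=(2^n-1)/(2^k-1)$, and give $e_i$ the weight $2^i$ modulo $2^n-1$. The first multiplication rule preserves the total weight, and the second lowers it by $2^k-1$. In a non-zero product of basis elements, the multiset of factors and the resulting basis element therefore determine the number of uses of the second rule modulo $r$. With at most $r$ factors they determine it exactly.

Evaluate a graded polynomial of degree at most $r$ on generic homogeneous elements. In each coordinate, the coefficient of each monomial is its value for $\lambda=1$ times a power of $\lambda$. So all $\cU_\lambda$ with $\lambda\ne0$ have the same graded identities of degree at most $r$.

It remains to see that they are not all isomorphic. In $\cU_0$ the rank of multiplication by $a$ is the number of non-zero $a_i$, so automorphisms permute the lines $\F e_i$. The diagonal ones satisfy $t_{i+1}=t_i^2$. Hence $\operatorname{Aut}\cU_0$ is finite, which is a special case of a result on evolution algebras \cite{EL}. The $\GL_n$-orbit of $\cU_0$ thus has dimension $n^2$ and cannot lie in the boundary of another orbit. If all $\cU_\lambda$ with $\lambda\ne0$ were isomorphic, letting $\lambda\to0$ would show that they are isomorphic to $\cU_0$. But $\cU_0$ is commutative and they are not. \hfill\qedsymbol

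\begin{thebibliography}{99}
\bibitem{AH} E. Aljadeff, D. Haile, \emph{Simple $G$-graded algebras and their polynomial identities}, Trans. Amer. Math. Soc. 366 (2014).
\bibitem{AS} U. Angehrn, Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. 122 (1995).
\bibitem{BV} D. Babbitt, V. S. Varadarajan, \emph{Formal reduction theory of meromorphic differential equations: a group theoretic view}, Pacific J. Math. 109 (1983).
\bibitem{BCDY} Y. Bahturin, D. M. Correa, D. Diniz, F. Yasumura, \emph{Polynomial identities of finite prime universal algebras}, arXiv:2512.06135.
\bibitem{BY} Y. Bahturin, F. Yasumura, \emph{Graded polynomial identities as identities of universal algebras}, arXiv:1810.02185.
\bibitem{BD} A. Bianchi, D. Diniz, \emph{Identities and isomorphisms of finite-dimensional graded simple algebras}, arXiv:1804.01589.
\bibitem{BS} A. Borel, J.-P. Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. 39 (1964).
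\bibitem{Bo} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987).
\bibitem{C} M. J. Collins, \emph{On Jordan's theorem for complex linear groups}, J. Group Theory 10 (2007).
\bibitem{D} H. Derksen, \emph{Polynomial bounds for rings of invariants}, Proc. Amer. Math. Soc. 129 (2001).
\bibitem{DM} H. Derksen, V. Makam, \emph{An exponential lower bound for the degrees of invariants of cubic forms and tensor actions}, arXiv:1902.10773.
\bibitem{EL} A. Elduque, A. Labra, \emph{Evolution algebras and graphs}, J. Algebra Appl. 14 (2015).
\bibitem{F} H. Flenner, \emph{Rationale quasihomogene Singularit\"aten}, Arch. Math. 36 (1981).
\bibitem{H} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983).
\bibitem{Ka} Y. Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and 4-folds}, Math. Ann. 308 (1997).
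\bibitem{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem{K1} J. Koll\'ar, \emph{Effective base point freeness}, Math. Ann. 296 (1993).
\bibitem{K2} J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. 62, Part 1 (1997).
\bibitem{KZ} P. Koshlukov, M. Zaicev, \emph{Identities and isomorphisms of graded simple algebras}, Linear Algebra Appl. 432 (2010).
\bibitem{L} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.
\bibitem{PS} M. van der Put, M. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984).
\bibitem{R} Yu. P. Razmyslov, \emph{Identities of Algebras and Their Representations}, Amer. Math. Soc., 1994.
\bibitem{S} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.
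\bibitem{SZ} I. Shestakov, M. Zaicev, \emph{Polynomial identities of finite dimensional simple algebras}, Comm. Algebra 39 (2011).
\end{thebibliography}
\end{document}
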